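\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\RP{\mathbb{RP}}
\newcommand\cC{\mathcal{C}}
\newcommand\sd{\mathbin{\triangle}}

\begin{document}

\title[Ordinary lines]{A short proof of the Green--Tao theorem on ordinary lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao proved that $n$ non-collinear points in the real plane determine at least $n/2$ ordinary lines once $n$ is large. We give a short proof which quotes only Euler's formula and classical facts about cubic curves. A one-paragraph sweeping argument replaces the sum-product estimates and the Balog--Szemer\'edi--Gowers theorem. We also recover the extremal configurations, the solution of the orchard problem for large $n$, and the structure theorem for sets with at most $Kn$ ordinary lines. The last of these is obtained for $n \geq CK^6$, in place of $n \geq \exp\exp(CK^C)$.
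\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a set of $n$ points in the real projective plane. A \emph{connecting line} is a line through at least two points of $P$. It is \emph{$k$-rich} if it contains exactly $k$ of them, and \emph{ordinary} if $k=2$. We write $N_k=N_k(P)$ for the number of $k$-rich lines.

The Sylvester--Gallai theorem says that $N_2 \geq 1$ unless $P$ is collinear. Melchior \cite{melchior} obtained $N_2\geq 3$ from Euler's formula. Linear bounds came later: $3n/7$ from Kelly and Moser \cite{km}, and $6n/13$, for $n>7$, from Csima and Sawyer \cite{cs}. The bound $n/2$, associated with the names of Dirac \cite{dirac} and Motzkin \cite{motzkin}, was reached for large $n$ by Green and Tao \cite{gt}.

\begin{theorem}[Dirac--Motzkin conjecture for large $n$]\label{main}
There is an $n_0$ such that every non-collinear set of $n\geq n_0$ points in $\RP^2$ has at least $n/2$ ordinary lines.
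\end{theorem}

We know of no proof other than the original one; see \cite{kl,ls} for recent accounts of the problem. Our purpose is to give a much shorter proof. It also yields the sharper forms of the theorem found in \cite{gt}, which give the exact minimum for each large $n$ and classify the sets with at most $n-C$ ordinary lines (Theorem \ref{strong} below). A few further lines settle the orchard problem, again as in \cite{gt}.

\begin{theorem}[Orchard problem for large $n$]\label{orchard}
For all large $n$, the maximum of $N_3$ over sets of $n$ points in $\RP^2$ is $\lfloor n(n-3)/6\rfloor+1$.
\end{theorem}

Both theorems come from a description of the sets with few ordinary lines. The examples occurring in it are explained in Section \ref{sec-examples}.

\begin{theorem}[Structure theorem]\label{structure}
There is an absolute constant $C_0$ with the following property. Let $K\geq1$ and $n\geq C_0K^6$, and let $P\subset\RP^2$ have $n$ points and at most $Kn$ ordinary lines. Then $P$ differs in at most $10K$ points from one of the following:
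\begin{enumerate}
\item a collinear set;
\item a projective image of the set $X_{2m}$, which consists of the corners of a regular $m$-gon and the $m$ directions of its chords;
\item a coset $x+H$, with $3x\in H$, of a finite subgroup $H$ of the nonsingular real points of an irreducible cubic.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.5]{gt}, where the hypothesis on $n$ is doubly exponential in a power of $K$. We have not computed $n_0$ or $C_0$, and we have nothing new to say about small $n$.

\medskip
\emph{Proof methods.} The outline is that of Green and Tao. Melchior's identity shows that the dual arrangement is mostly triangular. Chasles's theorem then covers $P$ by $O(K)$ cubics; a similar use of that theorem occurs in interpolation theory \cite{cg}. One reduces to a single cubic, finds a coset on it, and counts the effect of adding or deleting a few points. We prove every step, and use no result of \cite{gt}. The savings are in three places.

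First, and most importantly, one must exclude sets spread over several lines. Section 6 of \cite{gt} does this with Menelaus's theorem, the Balog--Szemer\'edi--Gowers theorem and a sum-product estimate from \cite{enr}, and this is the source of the double exponential. We use Lemma \ref{sweep} instead. Sweep the plane in many directions. The first few points met always belong to one small set, and that set has too few pairs to prevent most of the first few sweeping lines from being ordinary. The closest earlier argument we know is that of Betts \cite[Proposition 6.4]{gt}, which treats concurrent lines by looking outside a convex hull in the dual plane.

Second, we need neither the wide triangular grids of \cite[Section 4]{gt}, with their case analysis of reducible cubics, nor the intermediate structure theorem built on them. We pass a cubic from one hexagon to the next, and show that almost every connecting line meets each covering curve $\Gamma$ in either $0$ or $\deg\Gamma$ points of $P$. Counting pairs then shows which curves can occur together.

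Third, the final steps become elementary counts. The coset is found in one paragraph. A point off the cubic lies on many lines that are ordinary or $4$-rich, and Melchior's identity bounds the number of both kinds. The work of Poonen and Rubinstein \cite{pr}, which enters the classification in \cite{gt}, is not needed.

\medskip
\emph{Conventions.} Constants implied by $O(\cdot)$ are absolute, and $C_0$ is taken large compared with all of them. A \emph{curve} is a nonzero real ternary form up to scalars, and its points are its zeros in $\RP^2$. Irreducibility and components refer to factorisation over $\R$, and a cubic may be reducible. By B\'ezout's theorem, distinct irreducible curves of degrees $d$ and $d'$ share at most $dd'$ points.

\section{The examples and their group laws}\label{sec-examples}

\emph{A conic and a line.} Let $\sigma$ be an irreducible conic with more than one point, hence a smooth one, and let $\ell$ be a line. After a projective transformation, $\ell$ is at infinity and $\sigma$ is the unit circle, the parabola $y=x^2$ or the hyperbola $xy=1$. We parametrise both $\sigma\setminus\ell$ and $\ell\setminus\sigma$ by an abelian group $G$, as follows.
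\[
\begin{array}{llll}
 & G & \sigma(t) & \ell(t)\\[2pt]
\text{circle} & \R/\Z & [\cos2\pi t,\sin2\pi t,1] & [\sin\pi t,\cos\pi t,0]\\
\text{parabola} & \R & [t,t^2,1] & [1,-t,0]\\
\text{hyperbola} & \R^\times & [t,1/t,1] & [1,-t,0]
\end{array}
\]
Write $G$ additively in all cases. Computing a slope shows that the line through $\sigma(a)$ and $\sigma(a')$, taken to be the tangent if $a=a'$, meets $\ell$ at $\ell(-a-a')$.

In the case of the circle, let $H$ be the subgroup of order $m\geq4$ and put $X_{2m}:=\sigma(H)\cup\ell(H)$. We call the points of $\sigma(H)$ \emph{corners}, and the lines through two corners \emph{chords}. The connecting lines of $X_{2m}$ are the line at infinity, the chords, which are $3$-rich, and the $m$ tangents at the corners, which are ordinary. So Theorem \ref{main} is sharp for even $n$.

These sets and the following variants go back to B\"or\"oczky (see \cite{cm} and \cite[Section 2]{gt}). If $m$ is even, adding the centre of the circle creates $m/2$ ordinary lines and destroys none. Deleting a point at infinity which lies on $\tau$ of the $m$ tangents leaves $m-\tau$ ordinary tangents and $(m-\tau)/2$ ordinary chords. Here $\tau=1$ if $m$ is odd, and $\tau$ takes both values $0$ and $2$ if $m$ is even. We thus have the following list.
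\begin{equation}\label{list}
\begin{array}{lll}
\text{set} & n & N_2\\[2pt]
X_{2m} & 2m & m\\
X_{4k}\text{ with the centre} & 4k+1 & 3k\\
X_{4k+2}\text{ less a point at infinity} & 4k+1 & 3k\\
X_{4k}\text{ less a point at infinity, }\tau=2 & 4k-1 & 3k-3\\
X_{4k}\text{ less a point at infinity, }\tau=0 & 4k-1 & 3k
\end{array}
\end{equation}

The next statement combines Theorems 2.2 and 2.4 of \cite{gt}.

\begin{theorem}[Classification]\label{strong}
There is an absolute constant $C$ such that every non-collinear set of $n$ points with $N_2\leq n-C$ is projectively equivalent to a set in \eqref{list}. In particular, for large $n$ the minimum of $N_2$ over non-collinear sets is $n/2$ for even $n$ and $3\lfloor n/4\rfloor$ for odd $n$. It is attained exactly by the first four rows of \eqref{list}.
\end{theorem}

\emph{Irreducible cubics.} We quote the classical group law (see \cite{bix}). An irreducible cubic $\gamma$ has at most one singular point. Its nonsingular real points form an abelian group in which the line through $a$ and $a'$, again the tangent if $a=a'$, meets $\gamma$ exactly in $a$, $a'$ and $-a-a'$, counted with multiplicity. The group is isomorphic to one of $\R/\Z$, $\R/\Z\times\Z/2\Z$, $\R$ and $\R\times\Z/2\Z$, and all four occur.

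Let $X=x+H$, where $H$ is a finite subgroup and $3x\in H$. Then $-a-a'\in X$ whenever $a,a'\in X$. So the ordinary lines of $X$ are the tangents at the points $a\in X$ with $3a\neq0$, and all other connecting lines are $3$-rich. At most three points satisfy $3a=0$, whence
\begin{equation}\label{coset-count}
|X|-3\leq N_2(X)\leq |X|.
\end{equation}

We call such a coset, or a projective image of some $X_{2m}$, a \emph{model}.

\begin{lemma}\label{six}
No point of $\RP^2$ lies on more than six ordinary lines of a model.
\end{lemma}

\begin{proof}
A point lies on at most two tangents to a circle. If $F$ is an irreducible cubic form, the tangent at $a$ passes through $[y_1,y_2,y_3]$ exactly when $\sum_i y_i\,\partial_iF(a)=0$. This quadratic form in $a$ is nonzero, since otherwise $F$ would be a form in two variables and hence reducible. Now apply B\'ezout's theorem.
\end{proof}

\section{Melchior's identity}

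In this section and the next two, $P$ is non-collinear and $n\geq6$. The dual lines $p^*$, $p\in P$, divide $\RP^2$ into convex polygons. The vertices of this arrangement correspond to the connecting lines of $P$, and \emph{we use the same letter for a vertex and its connecting line}. Thus a vertex $v$ lies on $|P\cap v|$ dual lines and has degree $2|P\cap v|$.

Let $F_s$ be the number of faces with $s$ sides. The numbers of vertices, edges and faces satisfy $V=\sum N_k$, $E=\sum kN_k$, $F=\sum F_s$ and $2E=\sum sF_s$. Euler's formula $V-E+F=1$ can be written $(3V-E)+(3F-2E)=3$, which is Melchior's identity
\begin{equation}\label{melchior}
N_2=3+\sum_{k\geq4}(k-3)N_k+\sum_{s\geq4}(s-3)F_s.
\end{equation}

Call a vertex \emph{flat} if it is $3$-rich and the six faces around it are triangles. Call it \emph{hexagonal} if it and its neighbours are flat, and \emph{good} if it and its neighbours are hexagonal. A vertex that is not good is \emph{bad}.

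\begin{lemma}[Few bad vertices]\label{few-bad}
We have $\sum_{v\text{ bad}}|P\cap v|=O(N_2)$.
\end{lemma}

\begin{proof}
By \eqref{melchior}, the sum of $|P\cap v|$ over the non-flat vertices is at most
\[
2N_2+\sum_{k\geq4}kN_k+3\sum_{s\geq4}sF_s\leq14N_2.
\]
So at most $28N_2$ flat vertices are adjacent to a non-flat one. Every remaining bad vertex is a flat neighbour of one of these. The lemma follows, as flat vertices are $3$-rich and have degree six.
\end{proof}

\section{Hexagons and cubic curves}

We use the theorem of Chasles in the following form (see \cite[Theorem CB3]{egh}).

\begin{proposition}[Chasles]\label{chasles}
If three lines meet three other lines in nine distinct points, then a cubic containing eight of the nine contains them all.
\end{proposition}

For a vertex $v$, let $Z(v)$ be the set of points of $P$ lying on the neighbours of $v$. Every dual line through $v$ contains a neighbour of $v$, so $P\cap v\subset Z(v)$.

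\begin{lemma}\label{hexagon}
Let $v$ be hexagonal, with neighbours $w_1,\dots,w_6$ in cyclic order. Then $Z(v)$ consists of the points $w_i\cap w_j$ with $i$ odd and $j$ even, and these nine points are distinct. Hence a cubic containing eight points of $Z(v)$ contains $Z(v)$.
\end{lemma}

\begin{proof}
Read indices modulo $6$. For $i$ odd and $j$ even, the vertices $w_i$ and $w_j$ lie on a common dual line $L_{ij}$. If $j=i\pm1$, this line carries a side of a triangle at $v$. If $j=i+3$, it passes through $v$. In both cases $w_i\neq w_j$: if $w_i=w_{i+3}$, then a dual line has just two vertices, both $3$-rich, and so $n=5$.

The three lines $L_{ij}$ with a given index carry three consecutive edges at the corresponding vertex, which has degree six. So they are distinct, and are all the dual lines through that vertex. Finally, suppose $L_{ij}=L_{i'j'}$ with $i\neq i'$ and $j\neq j'$. This line contains $w_i$ and $w_{j'}$, so it equals $L_{ij'}$, which we have just excluded. Now dualise and apply Proposition \ref{chasles}.
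\end{proof}

\begin{lemma}\label{connected}
For every connected set $S$ of good vertices there is a cubic containing $P\cap v$ for all $v\in S$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{hexagon}. As $w_6$ and $w_2$ are neighbours of $w_1$, the set $Z(w_1)$ contains all points of $P$ on $w_6$, $w_1$ and $w_2$. Arguing likewise for $w_2$, we get
\begin{align*}
Z(v)\setminus Z(w_1)&\subset\{w_3\cap w_4,\ w_4\cap w_5\},\\
Z(v)\setminus(Z(w_1)\cup Z(w_2))&\subset\{w_4\cap w_5\}.
\end{align*}
These inclusions have two consequences.
\begin{itemize}
\item[(a)] If $u,v$ are adjacent and hexagonal, some cubic contains $Z(u)\cup Z(v)$. Indeed, label so that $u=w_1$. Any nine points lie on a cubic, so choose one through $w_3\cap w_4$ and eight points of $Z(u)$. Apply Lemma \ref{hexagon} at $u$ and then at $v$.
\item[(b)] If $u,u',v$ are the vertices of a triangular face and $v$ is hexagonal, then every cubic containing $Z(u)\cup Z(u')$ contains $Z(v)$.
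\end{itemize}
Take $v\in S$ and a neighbour $u$, and let $\gamma$ be given by (a). Applying (b) to the triangles around $v$ in turn, we find that $\gamma$ contains $Z(w)$ for every neighbour $w$ of $v$. If $w\in S$, we may repeat this with $(w,v)$ in place of $(v,u)$. By connectedness, $\gamma$ contains $Z(w)$ for all $w\in S$.
\end{proof}

\section{Covering by curves of low degree}

Let $\cC$ be a family of irreducible curves covering $P$. Call a connecting line \emph{standard} if it contains exactly three points of $P$, each of these lies on only one member of $\cC$, and every $\Gamma\in\cC$ contains either none or exactly $\deg\Gamma$ of the three.

\begin{proposition}\label{cover}
Suppose that $N_2\leq Kn$, where $K\geq1$. Then $P$ is covered by a family $\cC$ of $r=O(K)$ irreducible curves of degree at most three, for which all but $O(K^2n)$ connecting lines are standard.
\end{proposition}

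\begin{proof}
Suppose that $p^*$ has $b_p$ bad vertices. Its other vertices fall into at most $b_p+1$ \emph{runs} of consecutive good vertices. By Lemma \ref{few-bad} we have $\sum_pb_p=O(Kn)$, so there are $O(Kn)$ runs in all. For each run $S$, fix a cubic $\gamma_S$ as in Lemma \ref{connected}.

Choose $p_0$ with $b_{p_0}=O(K)$. Every point of $P$ lies on a connecting line through $p_0$. So the bad lines through $p_0$, together with the components of the cubics $\gamma_S$ for the runs $S$ on $p_0^*$, form a covering family $\cC$ of size $r=O(K)$. By B\'ezout's theorem, at most $9r^2$ points lie on two members of $\cC$. Also, an irreducible curve of degree at most three which contains more than $9r$ points of $P$ belongs to $\cC$.

Discard every connecting line which
\begin{itemize}
\item is bad, or
\item belongs to a run of at most $9r+3$ vertices, or
\item is a component of $\gamma_S$ for some run $S$, or
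\item passes through a point of $P$ lying on two members of $\cC$.
\end{itemize}
This removes $O(K^2n)$ lines. Let $\lambda$ be a remaining line, necessarily $3$-rich, and let $q\in P\cap\lambda$. We must show that the member of $\cC$ through $q$ contains as many points of $P\cap\lambda$ as its degree.

Take another point $p\in P\cap\lambda$, let $S$ be the run on $p^*$ containing $\lambda$, and let $\Gamma$ be a component of $\gamma_S$ through $q$. If $v\in S$ is not a component of $\gamma_S$, then the cubic form restricted to the line $v$ has the three points of $P\cap v$ as simple zeros. Hence $\Gamma$ contains exactly $\deg\Gamma$ of these points.

This applies to $v=\lambda$, and shows in particular that $\deg\Gamma\geq2$ if $p\in\Gamma$. So, whether or not $p\in\Gamma$, each such $v$ contains a point of $P\cap\Gamma$ other than $p$. There are at least $|S|-3>9r$ such lines $v$, and they meet only at $p$. Thus $\Gamma\in\cC$, and $\Gamma$ is the member of $\cC$ through $q$.
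\end{proof}

\section{Sweeping a union of lines}

The following lemma is the main new ingredient.

\begin{lemma}[Sweeping]\label{sweep}
Let $B$ be a set of $k$ points on a line $\ell$. Let $Q$ be a finite set, disjoint from $\ell$, which is covered by at most $r$ lines, none meeting $B$. If one of these lines contains at least $t$ points of $Q$, where $t$ is a positive integer, then $B\cup Q$ has at least $kt-2r^2t^2$ ordinary lines.
\end{lemma}

\begin{proof}
Put $\ell$ at infinity. On each covering line, \emph{mark} the first $t$ and the last $t$ points of $Q$, or all of them if there are fewer than $2t$. For each $b\in B$, sweep the affine plane with a line of direction $b$. The sweeping line moves monotonically along every covering line, so it meets $Q$ in at least $t$ positions. Keep the first $t$ of these. A point of $Q$ on a kept line is among the first $t$ to be met on its covering line, and so is marked.

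We have kept $kt$ distinct lines, each containing exactly one point of $B$ and at least one of $Q$. A kept line which is not ordinary therefore joins two marked points. There are at most $\binom{2rt}{2}\leq2r^2t^2$ such lines.
\end{proof}

We can now reduce to a single cubic.

\begin{proposition}\label{weak}
Under the hypotheses of Theorem \ref{structure}, one of the following holds.
\begin{enumerate}
\item All but $2K$ points of $P$ lie on a line.
\item All but $O(K^4)$ points of $P$ lie on the union of an irreducible conic and a line, each of which contains at least $n/5$ points of $P$.
\item All but $O(K^4)$ points of $P$ lie on an irreducible cubic.
\end{enumerate}
\end{proposition}

\begin{proof}
If a line contains at least $3n/4$ points of $P$, then each other point of $P$ is joined to it by at least $n/2$ ordinary lines, and the first alternative holds. Assume that there is no such line. Nor can an irreducible conic contain $a\geq3n/4$ points. For each other point lies on at most $a/2$ of the lines joining them, which would give $N_2\geq\binom a2-(n-a)a/2>Kn$.

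Take $\cC$ and $r$ from Proposition \ref{cover}. Choose a positive integer $L=O(K^2)$ such that at most $Ln$ connecting lines are non-standard. For $\Gamma\in\cC$, let $P_\Gamma$ be the set of points of $P$ on $\Gamma$ and on no other member of $\cC$. These sets contain all but $9r^2$ points of $P$. Call $\Gamma$ \emph{large} if $|P_\Gamma|\geq n/(5r)$.

\medskip
\emph{Claim.} If $\Gamma$ is large and $\Gamma'\in\cC$ is another curve, then $|P_{\Gamma'}|=O(K^3)$, unless one of the two is a line and the other a conic.

\medskip
Suppose first that $\deg\Gamma+\deg\Gamma'\geq4$. A line joining a point of $P_\Gamma$ to a point of $P_{\Gamma'}$ is not standard, since it would need at least four points of $P$. It is neither $\Gamma$ nor $\Gamma'$, so it arises from at most nine pairs. Hence $|P_\Gamma||P_{\Gamma'}|\leq9Ln$, which gives the Claim.

Suppose now that both curves are lines. Put $B=P_\Gamma$, and let $Q$ be the union of the sets $P_\ell$ over the other lines $\ell\in\cC$. On a standard line, the conics and cubics of $\cC$ account for $0$, $2$ or $3$ points of $P$, so $B\cup Q$ accounts for $3$, $1$ or $0$. Thus $B\cup Q$ has at most $Ln$ ordinary lines. If $|P_{\Gamma'}|\geq t:=10rL$, then Lemma \ref{sweep} gives
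\[
Ln\geq|B|t-2r^2t^2\geq2Ln-200r^4L^2.
\]
This forces $n\leq200r^4L=O(K^6)$, contrary to hypothesis. The Claim is proved.

\medskip
Some curve $\Gamma\in\cC$ is large. If it is a cubic, we sum the Claim over the other curves and obtain the third alternative. Otherwise at least $n/4$ points lie off $\Gamma$, so there is a second large curve $\Gamma'$. By the Claim, one of $\Gamma,\Gamma'$ is a line and the other a conic. The Claim then applies to every further curve, paired with one of these two. So all but $O(K^4)$ points lie on $\Gamma\cup\Gamma'$. Each of the two contains fewer than $3n/4$ points, and hence at least $n/5$.
\end{proof}

\section{From curves to cosets}

The next lemma is of a familiar kind. The subgroup consists of translations which almost preserve a set, an idea found in Fournier \cite{fournier} and used for the corresponding step in \cite[Appendix A]{gt}.

\begin{lemma}\label{group}
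Let $A,B$ be finite subsets of an abelian group, and let $N:=|A|>12M>0$. Suppose that the set
\[
S:=\{a\in A:|B\sd(-a-A)|\leq M\}
\]
has at least $2N/3$ elements. Then there are a finite subgroup $H$ and an element $x$ such that $|A\sd(x+H)|\leq6M$ and $|B\sd(-2x+H)|\leq7M$.
\end{lemma}

\begin{proof}
The function $\delta(g):=|A\setminus(A+g)|=\frac12|A\sd(A+g)|$ is subadditive, and $\delta\leq M$ on $H:=S-S$. Since $\sum_g(N-\delta(g))=N^2$, at most $N^2/(N-u)$ elements have $\delta\leq u$, for any $u<N$.

Fix $x\in S$ and let $h,h'\in H$. We have $\delta\leq3M$ on both $S-x$ and $h+h'+S-x$. Their sizes sum to at least $4N/3>N^2/(N-3M)$, so they intersect, and $h+h'\in H$. As $H=-H$, it is a subgroup. Moreover $S\subset x+H$, and
\[
2N/3\leq|H|\leq N^2/(N-M)\leq N+2M.
\]

If $a\in A\setminus(x+H)$, then $a+H$ misses $S$, so it contains at most $N/3\leq|H|/2$ elements of $A$. Such an $a$ contributes at least $|H|/2$ to the sum $\sum_{h\in H}\delta(h)\leq M|H|$. There are therefore at most $2M$ such $a$, and consequently $|(x+H)\setminus A|\leq4M$. The bound for $B$ follows from $|B\sd(-x-A)|\leq M$.
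\end{proof}

\begin{proposition}\label{near-model}
In the second and third cases of Proposition \ref{weak}, $P$ differs from a model in $O(K^4)$ points.
\end{proposition}

\begin{proof}
Let $P'$ be the set of points of $P$ which are nonsingular points of the cubic in question, either $\sigma\cup\ell$ or an irreducible $\gamma$. We have deleted $O(K^4)$ points, so $P'$ has $O(K^4n)$ ordinary lines. For $\sigma\cup\ell$, let $A,B\subset G$ be the sets of parameters of $P'\cap\sigma$ and $P'\cap\ell$, and identify them with these sets of points. For $\gamma$, let $A=B=P'$. In either case $|A|\geq n/6$.

Suppose that $a\in A$ lies on $j$ ordinary lines of $P'$. If $a'\in A$ and $-a-a'\notin B$, then the line through $a$ and $a'$ is ordinary, unless $a'=a$. If $b\in B$ and $-a-b\notin A$, then the line through $a$ and $b$ is ordinary, unless these are the same point. Hence $|B\sd(-a-A)|\leq2j+2$. By averaging, $j=O(K^4)$ for at least two thirds of the elements $a\in A$. So Lemma \ref{group} applies with $M=O(K^4)$.

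For $\gamma$, the cosets $x+H$ and $-2x+H$ both contain most of $A$, so they coincide and $3x\in H$. For $\sigma\cup\ell$, the group $G$ has a finite subgroup of order greater than two, so we are in the case of the circle. Then $\sigma(x+H)\cup\ell(-2x+H)$ is the image of $X_{2|H|}$ under rotation by $2\pi x$.
\end{proof}

It remains to count the lines created by changing a model $X$. For $y\in\RP^2$, let $w(y)$ be the number of $3$-rich lines of $X$ through $y$. Put $u(y):=w(y)$ if $y\in X$. If $y\notin X$, let $u(y)$ be the number of lines through $y$ containing exactly one point of $X$. In both cases $u(y)$ counts the lines which become ordinary when $y$ alone is deleted or added.

Let $D:=P\sd X$ and $d:=|D|$. Each $y\in D$ lies on at most six ordinary lines of $X$, by Lemma \ref{six}, and fewer than $d$ lines through $y$ contain another point of $D$. Counting only lines with at most one point of $D$, we obtain
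\begin{align}
N_2(P)&\geq N_2(X)+\sum_{y\in D}(u(y)-d-6),\label{n2}\\
N_4(P)&\geq\sum_{y\in D\setminus X}(w(y)-d).\label{n4}
\end{align}

\begin{lemma}[Changing a model]\label{change}
If $X=X_{2m}$, then
\[
N_2(P)\geq m+d\,(m/2-O(d)).
\]
If $X$ is a coset on an irreducible cubic, then $N_2(P)\geq|X|-3-6d$ and
\[
N_2(P)+N_4(P)\geq|X|-3+d\,(|X|/3-O(d)).
\]
\end{lemma}

\begin{proof}
Let $X=X_{2m}$. Our list of its connecting lines gives
\begin{equation}\label{u-values}
u(y)\geq
\begin{cases}
m-1 & \text{if $y$ is a corner,}\\
m/2-1 & \text{if $y\in X$ is at infinity,}\\
m & \text{if $y\notin X$ is at infinity,}\\
2m-3w(y)-4 & \text{if $y\notin X$ is affine.}
\end{cases}
\end{equation}
In the last case the chords through $y$ have disjoint pairs of corners, so $w(y)\leq m/2$. Thus $u(y)\geq m/2-4$ always, and \eqref{n2} applies.

Let $X$ be a coset. The first bound follows from \eqref{coset-count} and Lemma \ref{six}. That lemma also gives $2u(y)\geq|X|-7$ for $y\in X$, and $u(y)+3w(y)\geq|X|-12$ for $y\notin X$. Now add \eqref{n2} and \eqref{n4}.
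\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Propositions \ref{weak} and \ref{near-model}, we may assume that $P$ is non-collinear and differs from a model in $d=O(K^4)$ points. Lemma \ref{change} then gives $N_2+N_4\geq dn/5$. On the other hand $N_4\leq N_2\leq Kn$, by \eqref{melchior}. Hence $d\leq10K$.
\end{proof}

\section{The Dirac--Motzkin conjecture}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large, and let $P$ be non-collinear with $N_2\leq n$. Apply Theorem \ref{structure} with $K=1$. If all but ten points lie on a line, then a point off that line lies on $n-O(1)$ ordinary lines. If $P$ is within ten points of a coset, then $N_2\geq n-O(1)$ by Lemma \ref{change}. Otherwise we may assume that $P$ differs from $X_{2m}$ in $d\leq10$ points. Then $n\leq2m+d$, and Lemma \ref{change} gives $N_2\geq m+d\geq n/2$.
\end{proof}

The classification needs one more fact. It is a crude relative of \cite[Proposition B.2]{gt}, and is likewise proved by comparing gaps.

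\begin{lemma}\label{chords}
An affine point $y\notin X_{2m}$ other than the centre lies on at most $m/4+O(\sqrt m)$ chords.
\end{lemma}

\begin{proof}
Identify the affine plane with $\C$ and put $\zeta=e^{2\pi i/m}$. We may assume that $|y|\neq1$, since otherwise $y$ lies on no chord. The line through $y$ and a point $z$ of the circle meets the circle again at $\phi(z)=(y-z)/(1-\bar yz)$, and $\phi$ is a homeomorphism of the circle. Let $T$ be the set of corners which $\phi$ maps to corners. At most $|T|/2$ chords pass through $y$, and at least $2|T|-m$ corners $z$ satisfy $z,\zeta z\in T$.

For each such $z$, the image under $\phi$ of the short open arc from $z$ to $\zeta z$ has length $2\pi k/m$ for some positive integer $k$. The images are disjoint, so $k>\sqrt m$ occurs at most $\sqrt m$ times. For a given $k$ we have $\phi(\zeta z)=\zeta^{\pm k}\phi(z)$, that is,
\[
(y-\zeta z)(1-\bar yz)=\zeta^{\pm k}(y-z)(1-\bar y\zeta z).
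\]
For either sign this equation has degree at most two in $z$, and it fails at $z=y$. So each $k$ occurs at most four times. Hence $2|T|-m\leq5\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By taking $C$ large we may assume that $n$ is large. The proof of Theorem \ref{main} then lets us assume that $P$ differs from $X_{2m}$ in $d\leq10$ points. If $d\geq2$, Lemma \ref{change} gives $N_2\geq n-O(1)$, a contradiction. If $d=0$, we are done.

Suppose that $P\sd X_{2m}=\{y\}$. By \eqref{n2} we must have $u(y)<m-1$. By \eqref{u-values} and Lemma \ref{chords}, $y$ is therefore either a point of $X_{2m}$ at infinity or the centre. In the latter case $m$ is even, since for odd $m$ the centre lies on no chord. So $P$ appears in \eqref{list}, and the remaining assertions can be read off from that table.
\end{proof}

\section{The orchard problem}

\begin{proof}[Proof of Theorem \ref{orchard}]
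Counting pairs of points gives
\begin{equation}\label{pairs}
N_2+3N_3+\sum_{k\geq4}\binom k2N_k=\binom n2.
\end{equation}
The lower bound is the classical one \cite{bgs}. A subgroup of order $n$, on a cubic with group $\R/\Z$, has $N_2=n-3$ if $3\mid n$ and $N_2=n-1$ otherwise. In both cases \eqref{pairs} gives $N_3=\lfloor n(n-3)/6\rfloor+1$.

Conversely, let $n$ be large and suppose that $N_3>n(n-3)/6$. By \eqref{pairs}, we have $N_2+N_4<n$, and every line contains $O(\sqrt n)$ points of $P$. So Theorem \ref{structure} puts $P$ within $d\leq10$ points of a coset on an irreducible cubic. If $d\geq1$, Lemma \ref{change} gives $N_2+N_4\geq4n/3-O(1)$, which is impossible. Thus $P$ is itself a coset, and $N_2\geq n-3$ by \eqref{coset-count}. Now \eqref{pairs} gives $N_3\leq n(n-3)/6+1$.
\end{proof}

\end{document}
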